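\documentclass[12pt]{article}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\JJ}{\mathbb J}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\til}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}

\title{\bf Blowing up generalized K\"ahler manifolds\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that whenever a compact generalized Poisson submanifold of a generalized K\"ahler manifold has a generalized complex blow-up, that blow-up is generalized K\"ahler. One of the two generalized complex structures is the canonical blown-up one, and the other is unchanged outside a prescribed neighbourhood of the exceptional divisor. We also prove that no other centres admit such a local blow-up. The construction compares the modular flow of a Poisson manifold with that of its blow-up.
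\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\JJ_+,\JJ_-)$ be a generalized K\"ahler manifold of real dimension $2n$, with metric $g$ and complex structures $I_+,I_-$. Let $Y\subset M$ be a compact connected submanifold of real codimension $2k\geq4$ which is \emph{generalized Poisson} for $\JJ_+$, meaning that $\JJ_+N^*Y=N^*Y$. The conormal spaces of $Y$ are then complex Lie algebras. Bailey, Cavalcanti and van der Leer Dur\'an~\cite{BCD} constructed a canonical blow-up $\pi:\til M\to M$ along $Y$, with exceptional divisor $E$. They showed that $\JJ_+$ lifts to a generalized complex structure $\til\JJ_+$ exactly when these Lie algebras are \emph{degenerate} in the sense of Polishchuk~\cite{Pol}, that is, when their bracket has the form
\[
[\alpha,\beta]=\chi(\alpha)\beta-\chi(\beta)\alpha
\]
for a normal vector $\chi$. The question is whether $\til M$ is then generalized K\"ahler.

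Cavalcanti and Gualtieri~\cite{CG} showed that it is when $n=2$ and $Y$ is a nondegenerate complex point. Van der Leer Dur\'an~\cite[Theorem 4.5]{LD} extended their method to all dimensions, under either of two extra hypotheses: that $\chi=0$, or that $Y$ lies in a Poisson divisor for one of $I_\pm$. Both papers pull back the metric and then make it positive by the Hamiltonian flow of a singular potential. If $\chi\neq0$, the Hamiltonian vector field of the usual blow-up potential has a pole along $E$, and the divisor is used to cancel it. Such a divisor need not exist, even locally (Example~\ref{nodiv}). Moreover, the deformation acts on both generalized complex structures, so it does not by itself provide a partner for $\til\JJ_+$.

We remove the extra hypotheses and keep $\til\JJ_+$ fixed. Theorem~\ref{main} states that \emph{whenever $\til\JJ_+$ exists, it belongs to a generalized K\"ahler structure which equals the original one outside any prescribed neighbourhood of $E$}. Theorem~\ref{conv} is a converse. Among all compact connected complex submanifolds of $(M,I_+)$ of codimension at least two, those which can be blown up by an arbitrarily localized change of the generalized K\"ahler structure are exactly the generalized Poisson submanifolds for $\JJ_+$ or $\JJ_-$ with degenerate conormal bundle. Our centres are smooth, the fibres of $E$ have small area, and we do not treat blow-downs.

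The new step is in Section~\ref{flowsec}. In place of a divisor we use the canonical bundles of $M$ and $\til M$, each of which generates a smooth flow, the modular flow. We run the flow of $M$ backwards, lift the result, and run the flow of $\til M$ forwards. The two flows cancel away from $E$, while on the fibres of $E$ their difference is positive, because $K_{\til M}=\pi^*K_M+(k-1)E$. This was suggested by~\cite[Remark 5.7]{CG}, where the deformation in dimension four is interpreted, to first order, as a motion of the point being blown up. Sections~\ref{gcsec} and~\ref{bhsec} collect known tools. In Section~\ref{gksec} we deform $I_+$ and $I_-$ in opposite directions, which allows $\til\JJ_+$ to be recovered by Moser's method, and then prove the converse.

\section{Generalized complex blow-up}\label{gcsec}

Fix a closed real 3-form $H$. We equip $T\oplus T^*$ with the projection $a$ to $T$, the pairing $\langle X+\xi,X+\xi\rangle=\xi(X)$, and the bracket
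\[
[X+\xi,Z+\eta]=[X,Z]+\LL_X\eta-\iota_Zd\xi+\iota_Z\iota_XH .
\]
By a Dirac structure we mean an involutive maximal isotropic subbundle of the complexification. A complex 2-form $\beta$ acts by $e^\beta(X+\xi)=X+\xi+\iota_X\beta$, and takes Dirac structures for $H$ to Dirac structures for $H-d\beta$. We identify a generalized complex structure $\JJ$ with its $+i$-eigenbundle $L$, a Dirac structure with $L\cap\ol L=0$. Its real Poisson structure is $P=a\circ\JJ|_{T^*}$.

The conormal bundle of a Poisson submanifold $Y$ has the fibrewise bracket $[\alpha,\beta]_P=d(P(\alpha,\beta))|_Y$, computed using any extensions of the sections $\alpha,\beta$ of $N^*Y$. If $Y$ is holomorphic Poisson or generalized Poisson, this gives a complex Lie bracket on $N^*_{1,0}Y$. The conormal bundle is \emph{degenerate} if
\[
[\alpha,\beta]\gamma+[\beta,\gamma]\alpha+[\gamma,\alpha]\beta=0\quad\text{in }\mathrm{Sym}^2N^*_{1,0}Y .
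\]
This is equivalent to the description given in the introduction~\cite{Pol}.

\begin{theorem}[\cite{Pol}, {\cite[\S3.1]{BCD}}]\label{known}\mbox{}
\begin{enumerate}
\item[(i)] A holomorphic Poisson structure lifts to the blow-up of a complex submanifold $Y$ of codimension at least two if and only if $Y$ is Poisson with degenerate conormal bundle. The exceptional divisor is then Poisson if and only if the conormal bracket vanishes.
\item[(ii)] Let $Y$ be generalized Poisson for $\JJ$. Locally, by~\cite{Bai}, $\JJ$ is equivalent to the product of a symplectic manifold $W$ and a holomorphic Poisson manifold $Z$, and $Y=W\times Z'$ for a holomorphic Poisson submanifold $Z'$. The holomorphic functions vanishing on $Z'$ generate an ideal $\I_Y$ of smooth complex functions which is independent of choices. The manifolds $W\times\mathrm{Bl}_{Z'}Z$ glue to a blow-up $\pi:\til M\to M$ depending only on $\I_Y$. The structure $\JJ$ extends from $\til M\setminus E$ to a generalized complex structure on $(\til M,\pi^*H)$ if and only if the conormal bundle of $Y$ is degenerate.
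\end{enumerate}
\end{theorem}

In the local model, the vector fields $a(u)$ with $u\in\Gamma(L)$ are spanned by vector fields on $W$, $(0,1)$ vector fields on $Z$, and holomorphic Hamiltonian vector fields on $Z$. They therefore preserve $\I_Y$. The next lemma uses the Taylor series argument of~\cite{CG,BCD}.

\begin{lemma}\label{ideal}
Suppose that $Y$ is a complex submanifold for a complex structure $I$ whose $(0,1)$ vector fields preserve $\I_Y$. Then $\I_Y$ is generated by the $I$-holomorphic functions vanishing on $Y$. Hence $\til M$ is the holomorphic blow-up of $(M,I)$ along $Y$.
\end{lemma}
\begin{proof}
Take holomorphic coordinates $(z,w)$ with $Y=\{z=0\}$, and let $f\in\I_Y$. All derivatives of $f$ in the variables $\ol z$ lie in $\I_Y$, and so vanish on $Y$. By Borel's lemma, $f=\sum c_jz_j+f_\infty$, with $c_j$ smooth and $f_\infty$ flat along $Y$. Also $f_\infty=\sum z_j(\ol z_jf_\infty/|z|^2)$, with smooth coefficients. Now $\I_Y$ is generated by the components of a submersion $\mathbf f$ to $\CC^k$, and we have shown that $\mathbf f=Az$ for a smooth matrix $A$. Along $Y$ we have $d\mathbf f=A\,dz$, so $A$ is invertible near $Y$.
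\end{proof}

We shall also need a case of the generalized complex Moser lemma~\cite{Sti}.

\begin{lemma}\label{moser}
Let $\alpha_t$ be a smooth family of real 1-forms supported in a compact set $K$, with $\alpha_0=0$, such that each $L_t=e^{i\,d\alpha_t}L$ is a generalized complex structure $\JJ_t$. Then $L_t=\Psi_tL$ for a smooth family of Courant automorphisms $\Psi_t$, equal to the identity for $t=0$ and outside $K$.
\end{lemma}
\begin{proof}
The real section $u_t=\JJ_t\dot\alpha_t$ is supported in $K$, and $u_t+i\dot\alpha_t\in\Gamma(L_t)$. Let $\Psi_t$ be its flow, defined by $\frac d{dt}\Psi_tw=[u_t,\Psi_tw]$. For $w\in\Gamma(L)$, the section $w_t=e^{i\,d\alpha_t}w$ satisfies $\dot w_t=-[i\dot\alpha_t,w_t]$. Therefore
\[
\tfrac d{dt}(\Psi_t^{-1}w_t)=-\Psi_t^{-1}[u_t+i\dot\alpha_t,w_t]\in\Gamma(\Psi_t^{-1}L_t),
\]
and the subbundle $\Psi_t^{-1}L_t$ is constant.
\end{proof}

\section{Bi-Hermitian approach}\label{bhsec}

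We use Gualtieri's description of bi-Hermitian geometry by Dirac structures~\cite[\S\S2--4]{G3}, and follow his signs. Write a holomorphic Poisson structure as $(I,Q)$, where $Q$ is real and $\sigma=\frac14(IQ+iQ)$ is the holomorphic bivector. It defines a Dirac structure for the zero 3-form,
\[
L(I,Q)=\{X+\sigma\zeta+\zeta: X\in T_{0,1},\ \zeta\in T^*_{1,0}\}.
\]
A closed real 2-form $F$ is a \emph{gauge transformation} from $I$ to $I'$ if $e^FL(I,Q)=L(I',Q)$. This is equivalent to
\begin{equation}\label{gauge}
I'=I-QF,\qquad FI+I'^*F=0 .
\end{equation}
Gauge transformations compose by addition, and they do not change $Q$.

Two Dirac structures $L,L'$ for the same 3-form are \emph{transverse} if $a(L)+a(L')=T_\CC$. In that case
\[
\tfrac1{2i}(L-L')=\{X+\tfrac1{2i}(\xi-\xi'):X+\xi\in L,\ X+\xi'\in L'\}
\]
is a smooth Dirac structure, and $a$ maps $L\cap L'$ isomorphically onto its intersection with $T_\CC$.

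\begin{defn}[\cite{G3}]\label{deg}
A \emph{degenerate generalized K\"ahler structure} is a pair of Dirac structures $(L_+,L_-)$, with $L_+$ transverse to $L_-$ and to $\ol L_-$, such that
\begin{equation}\label{diff}
\tfrac1{2i}(L_+-L_-)=L(I_+,Q),\qquad \tfrac1{2i}(L_+-\ol L_-)=L(I_-,Q)
\end{equation}
for holomorphic Poisson structures $(I_\pm,Q)$.
\end{defn}

For such a pair, $\ell_+=L_+\cap L_-$ and $\ell_-=L_+\cap\ol L_-$ project isomorphically to $T_{0,1}(I_+)$ and $T_{0,1}(I_-)$. The two real bundles $\ell_\pm\oplus\ol\ell_\pm$ are orthogonal to each other. They are thus the graphs of $b\pm g$, for a 2-form $b$ and a symmetric tensor $g$, which we call the metric. If $g$ is positive-definite, the four bundles $\ell_\pm,\ol\ell_\pm$ span, so that
\begin{equation}\label{split}
L_+=\ell_+\oplus\ell_-,\qquad L_-=\ell_+\oplus\ol\ell_- ,
\end{equation}
and $(L_+,L_-)$ is generalized K\"ahler. Every generalized K\"ahler structure arises in this way. Its tensor $Q$ is Hitchin's Poisson structure~\cite{H1}, and we have
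\[
Q=-\tfrac12[I_+,I_-]g^{-1},\qquad P_+=-\tfrac12(I_+-I_-)g^{-1},
\]
where $P_+$ is the Poisson structure of $\JJ_+$. In particular,
\begin{equation}\label{QP}
Q=-(I_++I_-)P_+=-P_+(I_++I_-)^* .
\end{equation}
Exchanging $\JJ_+$ and $\JJ_-$ preserves $(g,I_+)$ and changes the signs of $I_-$ and $Q$.

The following is the deformation method of~\cite[\S4]{G3}, with the change in the metric made explicit.

\begin{lemma}\label{deform}
Let $(L_+,L_-)$ be a degenerate generalized K\"ahler structure, and let $F_\pm$ be gauge transformations from $I_\pm$ to $I'_\pm$. Then
\[
L'_+=e^{i(F_-+F_+)}L_+,\qquad L'_-=e^{i(F_--F_+)}L_-
\]
is a degenerate generalized K\"ahler structure, with complex structures $I'_\pm$ and metric
\begin{equation}\label{metric}
g'(v,v)=g(v,v)+F_-(v,I_+v)-F_+(v,I_-'v).
\end{equation}
\end{lemma}
\begin{proof}
The two differences in~\eqref{diff} are transformed by $e^{F_+}$ and $e^{F_-}$, which proves the first assertion. If $u\in\ell_\pm$ projects to $v+iI_\pm v$, then $\langle u,\ol u\rangle=\pm2g(v,v)$. For a real 2-form $F$, replacing $u$ by $e^{iF}u$ adds $2F(v,I_\pm v)$ to this number. Now apply $F_-$ alone, which replaces $\ell_+$ by $e^{iF_-}\ell_+$. Then apply $F_+$ alone, which acts on the resulting $\ell_-$ by $e^{iF_+}$. The two steps give the two correction terms in~\eqref{metric}.
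\end{proof}

\begin{lemma}\label{sub}
A submanifold $Y$ of a generalized K\"ahler manifold is generalized Poisson for $\JJ_\pm$ if and only if it is complex for both $I_+$ and $I_-$, with $I_+^*=\pm I_-^*$ on $N^*Y$. If it is generalized Poisson for $\JJ_+$, then $L_-\cap N^*Y_\CC=0$, and $Y$ is a Poisson submanifold for both $(I_\pm,Q)$, with the same bracket on $N^*_{1,0}Y$ as that defined by $P_+$.
\end{lemma}
\begin{proof}
The space $L_\pm\cap T^*_\CC$ is the annihilator of $a(L_\pm)$. By~\eqref{split}, it consists of the covectors satisfying $I_+^*\xi=i\xi=\pm I_-^*\xi$. This gives the criterion, and the vanishing of $L_-\cap N^*Y_\CC$. By~\eqref{QP}, $Q$ annihilates $N^*Y$, and $[\alpha,\beta]_Q=-2i[\alpha,\beta]_{P_+}$ on $N^*_{1,0}Y$. Finally, $\sigma_\pm=\frac i2Q$ on $(1,0)$-forms.
\end{proof}

\section{Flow construction}\label{flowsec}

Let $(I,Q)$ be a holomorphic Poisson structure and $\mu$ a smooth volume form. The \emph{modular vector field} $V_\mu$ is defined by $V_\mu(h)=\mathrm{div}_\mu(Q\,dh)$. It preserves $Q$ and $\mu$~\cite{Wei}, and it does not depend on $I$. If $\mu=e^f\mu_0$, with $\mu_0$ the Euclidean volume form of a holomorphic chart, we put
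\[
\rho(I,\mu)=-dd^cf,\qquad d^c=i(\delbar-\del).
\]
This is a global closed $(1,1)$-form, representing a universal multiple of $c_1(I)$. The next result is the flow construction of Hitchin and Gualtieri, applied to the canonical bundle.

\begin{theorem}[\cite{H2,G1}]\label{flow}
Let $\varphi_t$ be the flow of $V_\mu$. Wherever it is defined,
\[
F_t=\int_0^t\varphi_s^*\rho(I,\mu)\,ds
\]
is a gauge transformation from $I$ to $I_t=\varphi_t^*I$.
\end{theorem}
\begin{proof}
Locally $V_\mu=V_{\mu_0}-Q\,df$. The vector field $V_{\mu_0}$ takes holomorphic functions to holomorphic functions, so it preserves $I$. For an antiholomorphic coordinate vector field $\ol Z$,
\[
(\LL_{Qdf}I)\ol Z=2i[\ol Z,Q\,df]^{1,0}=-Q(\iota_{\ol Z}dd^cf).
\]
Hence $\LL_{V_\mu}I=-Q\rho(I,\mu)$, and integrating gives $I_t=I-QF_t$. The derivative of $F_tI+I_t^*F_t$ is $\dot F_tI_t+I_t^*\dot F_t$. It vanishes because $\dot F_t$ has type $(1,1)$ for $I_t$. This proves~\eqref{gauge}.
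\end{proof}

We now combine two such flows into one with compact support.

\begin{theorem}\label{rel}
Let $\pi:(\til M,\til I)\to(M,I)$ be the blow-up of a compact connected complex submanifold $Y$ of codimension $k\geq2$, and suppose that $(I,Q)$ lifts to a holomorphic Poisson structure $(\til I,\til Q)$. Let $\til U$ be a relatively compact tubular neighbourhood of $E$. There is a smooth family $(\Phi_t)_{|t|<\delta}$ of closed real 2-forms on $\til M$, supported in a fixed compact subset of $\til U$, such that $\Phi_0=0$ and
\begin{enumerate}
\item[(i)] $\Phi_t$ is a gauge transformation from $\til I$ to $\til I-\til Q\Phi_t$;
\item[(ii)] $\dot\Phi_0(v,\til Iv)>0$ for every nonzero $v\in\ker d\pi$;
\item[(iii)] $[\Phi_t]=-t[E]$ in $H^2_c(\til U,\mathbb R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\til U=\pi^{-1}(U)$. All flows below are used for small times near the closure of $U$ or $\til U$, so they exist even if $M$ is not compact.

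\emph{Volume forms.} By a partition of unity, choose a smooth function $r$ on $M$ which is positive off $Y$, equals $1$ outside a compact set $C\subset U$, and near each point of $Y$ has the form
\[
r=\sum h_{jl}z_j\ol z_l .
\]
Here $(z,w)$ are holomorphic coordinates with $Y=\{z=0\}$, and $(h_{jl})$ is a smooth positive-definite Hermitian matrix. Choose a volume form $\mu$ on $M$, and put
\[
\til\mu=\pi^*(r^{1-k}\mu)\quad\text{on }\til M\setminus E .
\]
Consider a blow-up chart $(\zeta,u_2,\dots,u_k,w)$, in which $z=\zeta u$ with $u=(1,u_2,\dots,u_k)$. If $\mu=e^f\mu_0$, then $\pi^*\mu=e^{\pi^*f}|\zeta|^{2(k-1)}\til\mu_0$, where $\til\mu_0$ is the Euclidean volume form of the chart. Hence
\[
\til\mu=e^{\pi^*f}\Big(\sum(\pi^*h_{jl})\,u_j\ol u_l\Big)^{1-k}\til\mu_0 .
\]
Thus $\til\mu$ extends to a smooth volume form on $\til M$, equal to $\mu$ outside $\pi^{-1}(C)$. On the fibre over $y\in Y$, the functions $\pi^*f$ and $\pi^*h_{jl}$ are constant, so
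\begin{equation}\label{FS}
\rho(\til I,\til\mu)|_{\pi^{-1}(y)}=(k-1)\,dd^c\log\sum h_{jl}(y)u_j\ol u_l .
\end{equation}
This is a positive multiple of a Fubini--Study form.

\emph{The two flows.} Let $\varphi_t$, $F_t$ and $I_t$ be given by Theorem~\ref{flow} for $(I,Q,\mu)$. The tensor
\[
\til I_{-t}=\til I-\til Q\,\pi^*F_{-t}
\]
is smooth, and equals $I_{-t}$ off $E$. By continuity, $(\til I_{-t},\til Q)$ is a holomorphic Poisson structure, and $\pi^*F_{-t}$ is a gauge transformation from $\til I$ to $\til I_{-t}$.

Let $\til\varphi_s$ be the modular flow of $(\til Q,\til\mu)$. For each fixed $t$, Theorem~\ref{flow} applied to $(\til I_{-t},\til Q,\til\mu)$ shows that
\[
G_t=\int_0^t\til\varphi_s^*\rho(\til I_{-t},\til\mu)\,ds
\]
is a gauge transformation from $\til I_{-t}$ to $\til\varphi_t^*\til I_{-t}$. On $\til U$ we define $\Phi_t$ to be the composition
\[
\Phi_t=\pi^*F_{-t}+G_t:\qquad \til I\longrightarrow\til I_{-t}\longrightarrow\til\varphi_t^*\til I_{-t}.
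\]

\emph{Support.} Choose a compact set $C'\subset U$ containing $C$ in its interior. For small times, flow lines of $V_\mu$ starting in $U\setminus C'$ avoid $C$. Along them $\til\mu=\mu$ and $\til\varphi_s=\varphi_s$. Since $\varphi_t$ preserves $\mu$, we have $\rho(I_{-t},\mu)=\varphi_{-t}^*\rho(I,\mu)$. On $U\setminus C'$, therefore,
\[
G_t=\int_0^t\varphi_{s-t}^*\rho(I,\mu)\,ds=-F_{-t}.
\]
So $\Phi_t$ is supported in $\pi^{-1}(C')$. Its extension by zero satisfies (i).

\emph{Derivative and class.} We have
\[
\dot\Phi_0=\rho(\til I,\til\mu)-\pi^*\rho(I,\mu).
\]
The kernel of $d\pi$ consists of the vectors tangent to the fibres of $E\to Y$, so (ii) follows from~\eqref{FS}.

Let $\lambda$ be a line in one of these fibres, and put $\kappa=\int_\lambda\rho(\til I,\til\mu)>0$. The form $\pi^*F_{-t}$ vanishes on $\lambda$. By homotopy invariance of $c_1$, the integral of $\til\varphi_s^*\rho(\til I_{-t},\til\mu)$ over $\lambda$ equals $\kappa$ for all small $s$ and $t$. Hence $\int_\lambda\Phi_t=\kappa t$. By the Thom isomorphism, $H^2_c(\til U,\mathbb R)$ is spanned by $[E]$, and $E\cdot\lambda=-1$. Replacing $t$ by $t/\kappa$ gives (iii).
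\end{proof}

\section{Generalized K\"ahler blow-up}\label{gksec}

In \S\S\ref{simul}--\ref{restore}, $Y$ is a compact connected submanifold of real codimension $2k\geq4$ in a generalized K\"ahler manifold $(M,\JJ_+,\JJ_-)$. We assume that it is generalized Poisson for $\JJ_+$, with degenerate conormal bundle. We write $\til L_+$ for the eigenbundle of the blown-up structure $\til\JJ_+$.

\subsection{Simultaneous blow-up}\label{simul}

The lifting of the bi-Hermitian data is due to~\cite{CG} in dimension four and to~\cite{LD} in general. We prove it here in the form that we need.

\begin{prop}\label{lift}
The manifold $\til M$ is the holomorphic blow-up of both $(M,I_+)$ and $(M,I_-)$ along $Y$, and the resulting complex structures $\til I_\pm$ agree on $\ker d\pi$. The tensor $Q$ lifts to $\til Q$, and $L_-$ lifts to a Dirac structure $\til L_-$. The pair $(\til L_+,\til L_-)$ is a degenerate generalized K\"ahler structure, with holomorphic Poisson structures $(\til I_\pm,\til Q)$ and metric $\pi^*g$.
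\end{prop}
\begin{proof}
By Lemma~\ref{sub}, $Y$ is complex for $I_\pm$. Since $\ell_\pm\subset L_+$, the $(0,1)$ vector fields of $I_\pm$ preserve $\I_Y$, and so Lemma~\ref{ideal} applies to both. Near $y\in Y$, the two sets of holomorphic generators of $\I_Y$ are related by a smooth invertible matrix $A$. The homogeneous coordinates they define on $\pi^{-1}(y)$ differ by the constant matrix $A(y)$. Hence $\til I_+=\til I_-$ on $\ker d\pi$. By Lemma~\ref{sub} and Theorem~\ref{known}(i), $Q$ lifts.

At points of $E$, the kernel of $d\pi^*$ lies in $N^*Y_\CC$, which meets $L_-$ trivially. The pull-back
\[
\til L_-=\{X+\pi^*\xi: d\pi(X)+\xi\in L_-\}
\]
is therefore a smooth Dirac structure. The graphs of $\pi^*(b\pm g)$ over $T_{0,1}(\til I_\pm)$ are smooth bundles $\til\ell_\pm$ extending $\ell_\pm$. By continuity, $\til L_+$ contains $\til\ell_+$ and $\til\ell_-$, while $\til L_-$ contains $\til\ell_+$ and the conjugate of $\til\ell_-$. Thus
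\[
a(\til L_+)+a(\til L_-)\supset T_{0,1}(\til I_-)+T_{1,0}(\til I_-)=T_\CC .
\]
The same argument with $\til I_+$ shows that $\til L_+$ is transverse to the conjugate of $\til L_-$. Both sides of each equation in~\eqref{diff} are now smooth bundles on $\til M$. They agree off $E$, and hence everywhere. The metric is $\pi^*g$ for the same reason.
\end{proof}

\subsection{Deformation and positivity}

Fix a relatively compact tubular neighbourhood $\til U$ of $E$. Let $\Phi^\pm_t$ be the families given by Theorem~\ref{rel} for $(I_\pm,Q)$. For a fixed $c\in[0,1]$, apply Lemma~\ref{deform} to $(\til L_+,\til L_-)$ with
\begin{equation}\label{choice}
F_+=\Phi^+_{-ct},\qquad F_-=\Phi^-_{(1-c)t}.
\end{equation}
This gives a smooth family $(L^t_+,L^t_-)$ of degenerate generalized K\"ahler structures, with metrics $g_t$.

\begin{prop}\label{pos}
For all sufficiently small $t>0$, the pair $(L^t_+,L^t_-)$ is a generalized K\"ahler structure on $\til M$, equal to the original one outside $\til U$. If $c=0$, its first complex structure is $\til I_+$.
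\end{prop}
\begin{proof}
Only the positivity of $g_t$ remains to be checked. Let $K\subset\til U$ be a compact set containing $E$ and the supports of the $\Phi_t^\pm$. Outside $K$ we have $g_t=g$. On $K$, formula~\eqref{metric} gives $g_t=\pi^*g+t\dot g_0+O(t^2)$, with
\[
\dot g_0(v,v)=(1-c)\,\dot\Phi^-_0(v,\til I_+v)+c\,\dot\Phi^+_0(v,\til I_-v).
\]
Since $\til I_+=\til I_-$ on $\ker d\pi$, Theorem~\ref{rel}(ii) shows that $\dot g_0$ is positive-definite on $\ker d\pi$.

Suppose that $g_{t_j}(v_j,v_j)\leq0$, where $t_j\downarrow0$ and the $v_j$ are vectors over $K$ of unit length for an auxiliary metric. We may assume that $v_j\to v$. Then $\pi^*g(v,v)\le0$, so $v\in\ker d\pi$. Since $\pi^*g\geq0$, we also have $\dot g_0(v_j,v_j)+O(t_j)\leq0$, so $\dot g_0(v,v)\leq0$. This is a contradiction.
\end{proof}

\begin{remark}
If the conormal bracket is nonzero, at least one of $\til I_\pm$ has to be deformed. Suppose that $M$ is connected, and that $(g',\til I_+,\til I_-)$ is generalized K\"ahler and agrees with the original structure on a nonempty open set. By the identity theorem its Poisson tensor is $\til Q$. Hence $\til Qg'=-\frac12[\til I_+,\til I_-]$ vanishes on $\ker d\pi$. Hamiltonian vector fields of functions pulled back from $M$ are tangent to $E$, so for $\xi\in N^*E$ the vector $v=\til Q\xi$ lies in $\ker d\pi$. Then $g'(v,v)=-\xi(\til Qg'v)=0$, so $v=0$. Thus $E$ is Poisson, and the conormal bracket vanishes by Theorem~\ref{known}(i).
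\end{remark}

\subsection{Recovering the generalized complex blow-up}\label{restore}

The form which deforms $\til L_+$ is $F_-+F_+$, whose class is $(2c-1)t[E]$. For the symmetric choice of $c$ it is exact, and this leads to the main result.

\begin{theorem}\label{main}
Let $(M,\JJ_+,\JJ_-)$ be a generalized K\"ahler manifold, and let $Y$ be a compact connected generalized Poisson submanifold for $\JJ_+$, of real codimension at least four, whose generalized complex blow-up $\pi:(\til M,\til\JJ_+)\to(M,\JJ_+)$ exists. For every neighbourhood $U$ of $Y$ there is a smooth family $(\til\JJ^t_-)_{0<t<\epsilon}$ of generalized complex structures on $\til M$ such that:
\begin{enumerate}
\item[(i)] $(\til\JJ_+,\til\JJ_-^t)$ is generalized K\"ahler;
\item[(ii)] $\til\JJ^t_-=\JJ_-$ outside $\pi^{-1}(U)$;
\item[(iii)] the metrics converge smoothly to $\pi^*g$ as $t\to0$;
\item[(iv)] if $\JJ_-$ has symplectic type, with symplectic form $\omega$, then so does $\til\JJ^t_-$, with symplectic class $\pi^*[\omega]-t[E]$.
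\end{enumerate}
\end{theorem}
\begin{proof}
The conormal bundle is degenerate by Theorem~\ref{known}(ii). Take $\til U\subset\pi^{-1}(U)$, and take $c=\frac12$ in~\eqref{choice}. By Theorem~\ref{rel}(iii), $F_-+F_+$ has class zero in $H^2_c(\til U,\mathbb R)$. The Poincar\'e lemma with compact supports, on the disc bundle $\til U$, then gives
\[
F_-+F_+=d\alpha_t ,
\]
where $\alpha_t$ is smooth in $t$, vanishes at $t=0$, and is supported in a fixed compact subset of $\til U$.

The condition $L\cap\ol L=0$ is open, so $L^t_+=e^{i\,d\alpha_t}\til L_+$ is generalized complex for all $t$ near $0$. Lemma~\ref{moser} provides Courant automorphisms $\Psi_t$, equal to the identity outside $\til U$, with $\Psi_t\til L_+=L^t_+$. Let $\til\JJ^t_-$ be the structure with eigenbundle $\Psi_t^{-1}L^t_-$. Then (i) and (ii) follow from Proposition~\ref{pos}, and (iii) holds because $\Psi_0$ is the identity and $g_0=\pi^*g$.

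If $L_-$ is the graph of $B+i\omega$, then $L^t_-$ is the graph of $\pi^*B+i(\pi^*\omega+F_--F_+)$. Since $[F_--F_+]=-t[E]$, and $\Psi_t$ covers an isotopy, we obtain (iv).
\end{proof}

A disconnected compact centre is handled one component at a time, using (ii).

\subsection{Characterization of the centres}

We now drop the assumption that $Y$ is generalized Poisson. The proof below uses the holomorphic Dirac structures introduced in~\cite{G2}.

\begin{theorem}\label{conv}
Let $(M,\JJ_+,\JJ_-)$ be a generalized K\"ahler manifold, and let $\pi:\til M\to M$ be the holomorphic blow-up of a compact connected complex submanifold $Y$ of $(M,I_+)$, of codimension $k\geq2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every neighbourhood $U$ of $Y$, there is a generalized K\"ahler structure $(g',I'_+,I'_-)$ on $\til M$ such that $I'_+$ is the complex structure of the blow-up, and $(g',I'_-)=(g,I_-)$ outside $\pi^{-1}(U)$.
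\item[(b)] $Y$ is generalized Poisson for $\JJ_+$ or for $\JJ_-$, with degenerate conormal bundle.
\end{enumerate}
\end{theorem}
\begin{proof}
If (b) holds, apply Proposition~\ref{pos} with $c=0$, after exchanging $\JJ_+$ and $\JJ_-$ if necessary.

Assume (a). All types and holomorphic objects below refer to $I_+$ and $I'_+$. Around a given point of $Y$, choose a relatively compact unit polydisc $\Delta$ in a chart $(z,w)$ in which $Y=\{z=0\}$. Put
\[
\til\Delta=\pi^{-1}(\Delta),\qquad S=\{(z,w)\in\Delta:\max|z_j|>\tfrac12\}.
\]
Apply (a) with $U$ disjoint from $S$, so that the two structures agree on $S$. Their holomorphic Poisson structures then agree on $S$, and hence on $\til\Delta\setminus E$. So $(I_+,Q)$ lifts to $\til\Delta$. By Theorem~\ref{known}(i), $Y$ is Poisson for $(I_+,Q)$, with degenerate conormal bundle.

\emph{Step 1: a holomorphic endomorphism.} Use the splitting of $T\oplus T^*$ in which $b=0$, and put $\omega=g(I_+\cdot,\cdot)$. Then $\ell_+=e^{i\omega}T_{0,1}$. Involutivity of $\ell_+$ says that the 3-form is $-d^c\omega$, so $\del\delbar\omega=0$. On $\Delta$, choose a $(2,0)$-form $\tau$ with $\delbar\tau=\del\omega$, and put $\gamma=-i\omega+2i\tau$. The bundles $e^\gamma L_\pm$ are Dirac structures for
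\[
-d^c\omega-d\gamma=-2i\,\del\tau ,
\]
which has type $(3,0)$, and their intersection is $T_{0,1}$. Thus
\[
e^\gamma L_\pm=T_{0,1}\oplus A_\pm,\qquad A_+\oplus A_-=T_{1,0}\oplus T^*_{1,0}.
\]
Bracketing with an antiholomorphic coordinate vector field acts on sections of $T_{1,0}\oplus T^*_{1,0}$ as the corresponding component of $\delbar$. The subbundles $A_\pm$ are therefore holomorphic, and so is the involution equal to $\pm1$ on $A_\pm$. Let $R$ be its component mapping $T^*_{1,0}$ to $T^*_{1,0}$.

If $\zeta\in N^*_{1,0}Y$, then $Q\zeta=0$, so $\zeta\in L(I_+,Q)$. By~\eqref{diff}, $\zeta=\zeta_++\zeta_-$ with $\zeta_\pm\in L_\pm\cap T^*_\CC$. These covectors lie in $A_\pm$, so
\begin{equation}\label{R}
R\zeta=\zeta_+-\zeta_- .
\end{equation}

\emph{Step 2: the endomorphism lifts.} Let $\omega'=g'(I'_+\cdot,\cdot)$. We claim that $\del\omega'$ is $\delbar$-exact on $\til\Delta$. Restriction to $E$ gives an isomorphism $R^1\pi_*\Omega^2_{\til M}\cong R^1\pi_*\Omega^2_E$~\cite[Lemma 4.1]{RYY}. Integration over a line in each fibre identifies the latter sheaf with $\Omega^1_Y$. Since $\Delta$ is Stein, we obtain
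\[
H^1(\til\Delta,\Omega^2)\cong H^0(Y\cap\Delta,\Omega^1_Y).
\]
Write $E\cap\til\Delta=\PP^{k-1}\times(Y\cap\Delta)$, and fix a line $\lambda\subset\PP^{k-1}$. The class of $\del\omega'$ corresponds to $\del h$, where $h(w)=\int_{\lambda\times\{w\}}\omega'$. The lines in the fibres of $E\to Y$ form a compact connected complex manifold. Their $\omega'$-area is a pluriharmonic function on it, because $\del\delbar\omega'=0$, and is therefore constant. So $\del h=0$, which proves the claim.

Choose a $(2,0)$-form $\tau'$ on $\til\Delta$ with $\delbar\tau'=\del\omega'$. The difference $\tau'-\tau$ is holomorphic on $S$. Since $k\geq2$, it extends to $\Delta$ by Hartogs' theorem. Adding this extension to $\tau$, we may assume that $\tau=\tau'$ on $S$. The construction of Step 1, applied to $\omega'$ and $\tau'$, now gives a holomorphic endomorphism $R'$ of $T^*_{1,0}\til\Delta$ which equals $R$ on $S$. By the identity theorem,
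\[
d\pi^*\circ R=R'\circ d\pi^*\quad\text{on }\til\Delta .
\]

\emph{Step 3: conclusion.} Let $y\in Y\cap\Delta$. The last identity shows that $R$ preserves the kernel of $d\pi_x^*$ for each $x\in\pi^{-1}(y)$. These kernels are all the hyperplanes of $N^*_{1,0}Y|_y$. Since $k\geq2$, it follows that $R$ acts on $N^*_{1,0}Y|_y$ as a scalar. As $L_+\cap L_-\cap T^*_\CC=0$, equation~\eqref{R} forces this scalar to be $\pm1$, and then $N^*_{1,0}Y|_y\subset L_\pm$.

The two alternatives are closed conditions on $y\in Y$ and exclude each other. As $Y$ is connected, one of them holds everywhere, so $Y$ is generalized Poisson for $\JJ_+$ or $\JJ_-$. By Lemma~\ref{sub}, its conormal bracket is, up to sign, that of $(I_+,Q)$, which we have seen to be degenerate.
\end{proof}

\section{Examples}

For a compact K\"ahler Poisson manifold, Goto's theorem~\cite{Goto} gives generalized K\"ahler structures both on the manifold and on its Poisson blow-ups, after scaling down the Poisson tensor. As noted in~\cite[Remark 4.8]{LD}, it does not relate the two structures, even far from the exceptional divisor. Theorem~\ref{main} starts from any given structure, changes it only near the centre, and needs no K\"ahler metric. Our first example shows that both hypotheses of~\cite{LD} can fail, even locally.

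\begin{example}[A centre lying in no Poisson divisor]\label{nodiv}
On $\PP^1\times\PP^4$, with affine coordinates $x$ and $y_0,\dots,y_3$, put
\[
\sigma=\del_x\wedge\mathsf e+\del_{y_0}\wedge\mathsf v,\qquad
\mathsf e=\sum_{j=0}^3y_j\del_{y_j},\qquad
\mathsf v=y_2^2\del_{y_1}+y_3^2\del_{y_2}+y_1^2\del_{y_3}.
\]
The second summand of $\sigma$ is homogeneous quadratic, so it extends to $\PP^4$ and is preserved by $\mathsf e$. Since $\del_{y_0}$ commutes with $\mathsf v$, it follows that $\sigma$ is a holomorphic Poisson structure $(I,Q)$. It vanishes at the origin $o$, with linear part $\{x,y_j\}=y_j$. This Lie algebra is degenerate and not abelian.

Following~\cite{H2,G1}, choose $\mu$ with $\rho(I,\mu)>0$. Start from the degenerate structure with $L_-=T_\CC$, $I_\pm=I$ and $g=0$, and apply Lemma~\ref{deform} with $F_+=0$ and with $F_-=F_t$ from Theorem~\ref{flow}. For small $t>0$ we obtain a generalized K\"ahler structure with $I_+=I$ and $I_-=I-QF_t$. These agree at $o$, so Lemma~\ref{sub} shows that Theorem~\ref{main} applies to $Y=\{o\}$.

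Suppose that $D$ is a germ of Poisson hypersurface through $o$. Writing $\mathsf v_j$ for the components of $\mathsf v$, it is tangent to the Hamiltonian vector fields
\[
\mathsf e,\qquad \mathsf v-y_0\del_x,\qquad y_j\del_x+\mathsf v_j\del_{y_0}\quad(j=1,2,3).
\]
The vectors $(y_1,y_2,y_3)$ and $(\mathsf v_1,\mathsf v_2,\mathsf v_3)$ are independent outside a set of codimension two. Hence $D$ is tangent to $\del_x$, $\del_{y_0}$, $\mathsf e$ and $\mathsf v$. It is therefore defined by a homogeneous polynomial in $y_1,y_2,y_3$, which gives an algebraic curve in $\PP^2$ invariant under the foliation defined by $\mathsf v$. By Jouanolou's theorem~\cite{Jou}, this foliation has no such curve.

The same holds for $I_-=\varphi_t^*I$. Indeed, $\varphi_t(o)$ is a zero of $\sigma$ near $o$, so it lies on the $x$-axis, and $\sigma$ is invariant under translation in $x$.
\end{example}

\begin{example}[Four-manifolds]
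Every two-dimensional Lie algebra is degenerate. By Theorem~\ref{conv}, a point of a generalized K\"ahler 4-manifold can be blown up in the sense of (a) if and only if $I_+=\pm I_-$ at that point. Existence at such points goes back to~\cite{CG,LD}. Theorem~\ref{main} adds that the canonical generalized complex blow-up itself has a partner. If $I_+$ and $I_-$ induce opposite orientations, no point can be blown up in this sense.
\end{example}

\begin{example}[Products]
Let $(M_1,I_1)$ and $(M_2,I_2)$ be K\"ahler manifolds of positive dimension, and give their product the structure $I_\pm=I_1\oplus(\pm I_2)$. Here $Q=0$, so the holomorphic Poisson structures lift to every blow-up. Nevertheless, Theorem~\ref{conv} shows that no point can be blown up in the sense of (a). The centres which can be blown up are exactly those of the form $Y_1\times M_2$ or $M_1\times Y_2$.
\end{example}

\end{document}
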